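\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Guess}{\textup{\texttt{Guess}}}
\newcommand{\Sample}{\textup{\texttt{Sample}}}
\newcommand{\Amplify}{\textup{\texttt{Amplify}}}
\newcommand{\Integrate}{\textup{\texttt{Integrate}}}
\newcommand{\FindQuadratic}{\textup{\texttt{Find-Quadratic}}}
\newcommand{\procedure}[1]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}#1\end{minipage}}\end{center}}

\title{Quadratic Goldreich--Levin Theorems without Sumsets}
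\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quadratic Goldreich--Levin theorem of Tulsiani and Wolf finds, in time polynomial in $n$, a quadratic phase that correlates with a given bounded function on $\F_2^n$ of large $U^3$ norm. It leads to an efficient decomposition of any bounded function into a few quadratic phases and small errors. We give a short proof of both results from Parseval's identity, the Cauchy--Schwarz inequality and the linear Goldreich--Levin algorithm.

The proof uses neither the Balog--Szemer\'edi--Gowers theorem nor any form of Freiman's theorem. The inverse theorem for the $U^3$ norm is not assumed, and comes out as a consequence. The main point is that a function with many weak symmetries can be averaged with one translated and modulated copy of itself so that many of these symmetries become stronger by a constant factor.
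\end{abstract}

\section{Introduction}

A bounded function on $\F_2^n$ is the sum of a few characters and a function with no large Fourier coefficient, and the algorithm of Goldreich and Levin \cite{GL} finds those characters from oracle access alone. Quadratic Fourier analysis, which goes back to Gowers \cite{Gow}, asks for the remainder to be small in the stronger $U^3$ norm. The characters must then give way to \emph{quadratic phases} $(-1)^q$, where $q:\F_2^n\to\F_2$ is a polynomial of degree at most two. That these suffice follows from the \emph{inverse theorem} for the $U^3$ norm, due to Samorodnitsky \cite{Sam} over $\F_2^n$ and to Green and Tao \cite{GT} in odd characteristic: a bounded function of large $U^3$ norm correlates with a quadratic phase. Tulsiani and Wolf \cite{TW} showed that such a phase, and with it the whole decomposition, can be computed in time polynomial in $n$. The purpose of this paper is to give an elementary proof of their theorem.

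\paragraph{Earlier proofs.}
The argument in \cite{TW} turns each stage of Samorodnitsky's proof into an algorithm. It samples an approximately linear map, passes it through a noise-tolerant Balog--Szemer\'edi--Gowers theorem and the Freiman--Ruzsa theorem, symmetrizes the resulting matrix, and integrates. Ben-Sasson, Ron-Zewi, Tulsiani and Wolf \cite{BRTW} improved the bounds using almost-periodicity. Recently Arunachalam, Dutt, Grewal and Gupte \cite{ADGG} obtained polynomial bounds by making algorithmic the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT}.

A second route, and the closest to ours, was opened by Bri\"et and Castro-Silva \cite{BC} and developed further in \cite{CBADG}. Adapting the \emph{stabilizer bootstrapping} of Chen, Gong, Ye and Zhang \cite{CGYZ}, they find a quadratic phase whose correlation is nearly the best possible. Their analysis follows a correlating function that is assumed to exist. To start from the hypothesis that the $U^3$ norm is large, they therefore quote the inverse theorem, whose proof contains the additive combinatorics.

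\paragraph{Decoding Reed--Muller codes.}
If a Boolean function agrees with a quadratic phase on a $1/2+\eps$ fraction of its inputs, then its $U^3$ norm is at least $2\eps$. Theorem \ref{thm:find} below thus finds a codeword of the second-order Reed--Muller code with nontrivial agreement, even beyond the list-decoding radius. This was one of the motivations of \cite{TW}.

\subsection{Overview of the results and the proof}

Throughout, $C$ is a sufficiently large absolute constant, $n\ge2$, $\eps\in(0,1]$ and $\delta\in(0,1/2]$. We prove the two main theorems of \cite{TW} in the following form.

\begin{theorem}\label{thm:decomp}
Let $B>1$ and $\eta=\exp(-(2B/\eps)^C)$. There is a randomized algorithm which, given oracle access to $g:\F_2^n\to[-1,1]$, runs in time $n^4\log n\cdot\poly(1/\eta,\log(1/\delta))$ and with probability at least $1-\delta$ finds a decomposition
\[ g=\eta(-1)^{q_1}+\dots+\eta(-1)^{q_r}+e+f \]
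with $q_1,\dots,q_r$ quadratic, $r\le1/\eta^2$, $\norm{f}_{U^3}\le\eps$ and $\norm{e}_1\le1/(2B)$.
\end{theorem}

\begin{theorem}\label{thm:find}
Let $\eta=\exp(-(2/\eps)^C)$. There is a randomized algorithm \FindQuadratic\ which, given oracle access to $f:\F_2^n\to[-1,1]$, outputs a quadratic polynomial or the symbol $\bot$. With probability at least $1-\delta$, both of the following hold.
\begin{itemize}
\item If $\norm{f}_{U^3}\ge\eps$, then the output is not $\bot$.
\item If the output is a polynomial $q$, then $\ip{f,(-1)^q}\ge\eta$.
\end{itemize}
The algorithm makes $n^2\log n\cdot\poly(1/\eta,\log(1/\delta))$ queries and takes time $n^3\log n\cdot\poly(1/\eta,\log(1/\delta))$.
\end{theorem}

The factor $2$ in $\eta$ only absorbs constants when $\eps$ is near $1$. For $\eps\le1/2$ it disappears on doubling $C$, which gives the form $\exp(-1/\eps^C)$ used in \cite{TW}. Theorem \ref{thm:find} allows non-Boolean functions and, like \cite{BC}, saves a factor of $n$ over the running time in \cite{TW}. Section \ref{sec:refine}, which is not needed for either theorem, shows that the same method yields polynomial correlation with a quadratic average.

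\paragraph{Amplifying weak symmetries.}
Consider the operators $Pg(x)=\pm(-1)^{\alpha\cdot x}g(x+a)$, and measure how nearly $P$ fixes $g$ by $t_g(P)=\ip{g,Pg}/\norm{g}_2^2$. A quadratic phase is fixed by $2^n$ of these operators. A function with large $U^3$ norm has $t_g(P)\ge\lambda$ for a constant times $2^n$ of them, where $\lambda$ is a small constant. If $P$ and $PQ$ are two such operators and $t_g(Q)>0$, then the average $g'=(g+Qg)/2$ satisfies
\[ t_{g'}(P)=\frac{t_g(P)+t_g(PQ)}{1+t_g(Q)}\ \ge\ \frac{2\lambda}{1+t_g(Q)}. \]
By Cauchy--Schwarz, there are many $Q$ that serve many $P$ at once. So either many $Q$ already have $t_g(Q)\ge4/5$, or we can raise $\lambda$ by a factor $10/9$. The latter can happen only $O(\log(2/\eps))$ times.

\paragraph{Reading off the phase.}
Operators with $t_g\ge3/4$ commute with one another. Commutation is exactly the condition for their frequencies $\alpha$ to be the derivatives of one quadratic polynomial, which can then be written down by a formula. No separate step is needed to make a map linear or a matrix symmetric.

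\paragraph{Sources of the ideas.}
The description of the $U^3$ norm by these operators, the real Pauli operators, is standard in stabilizer testing \cite{AD,BDH} and is developed at length in \cite{CBADG}. Repeated projection onto eigenspaces of sampled operators, and the use of the commutation just mentioned, come from \cite{CGYZ,BC}. The Cauchy--Schwarz step is the analogue of a familiar fact about large Fourier spectra \cite[Section 4.6]{TV}. Running Goldreich--Levin on a random derivative is from \cite{TW}, as is the argument of Section \ref{sec:decomp}, and the identity in Section \ref{sec:linear} is the usual integration step \cite{Sam,GT}.

What is new, as far as we know, is Lemma \ref{lem:amp}. It measures progress by the spectrum of the current function, with no reference to a target, and this is why the inverse theorem is not needed as an input. It also lets us do without the local maximizers, the simulated Bell difference sampling and the non-classical phases of \cite{BC}.

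\section{Preliminaries}

Write $N=2^n$ and $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$. All functions are real-valued. Inner products and $L^p$ norms use the uniform probability measure, and $\widehat g(\alpha)=\ip{g,\chi_\alpha}$. With $\Delta_ag(x)=g(x)g(x+a)$, the $U^3$ norm is given by
\[ \norm{g}_{U^3}^8=\E_{x,a,b,c}\Delta_a\Delta_b\Delta_cg(x)=\E_a\sum_\alpha\widehat{\Delta_ag}(\alpha)^4 . \]
Oracle calls and arithmetic on their values have unit cost. By Hoeffding's inequality, $O(\gamma^{-2}\log(1/\delta))$ samples estimate the mean of a bounded random variable to within $\gamma$, with failure probability at most $\delta$. The only other result we quote is the linear Goldreich--Levin theorem. For this version for bounded functions, see \cite[Theorem 4.3]{KLT} or \cite[Section 2]{BC}.

\begin{theorem}[Goldreich--Levin \cite{GL}]\label{thm:GL}
Given $\gamma\in(0,1]$ and oracle access to $h:\F_2^n\to[-1,1]$, one can compute with $n\log n\cdot\poly(1/\gamma)$ queries, in time $n^2\log n\cdot\poly(1/\gamma)$, a list which with probability at least $1/2$ contains every $\alpha$ with $|\widehat h(\alpha)|\ge\gamma$ and no $\alpha$ with $|\widehat h(\alpha)|<\gamma/2$.
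\end{theorem}

Let $\Guess(h,\gamma)$ return a uniformly random member of this list, or $0$ if it is empty. A correct list has at most $4/\gamma^2$ members by Parseval's identity, so
\begin{equation}\label{eq:guess}
|\widehat h(\alpha)|\ge\gamma\quad\Longrightarrow\quad\Pr[\Guess(h,\gamma)=\alpha]\ge\gamma^2/8 .
\end{equation}

\paragraph{Pauli operators.}
Let $\cP$ be the set of the $2N^2$ operators
\[ Pg(x)=\pm\chi_\alpha(x)\,g(x+a),\qquad a,\alpha\in\F_2^n. \]
We call $a$ the \emph{shift} and $\alpha$ the \emph{frequency} of $P$. These operators are orthogonal and form a group. If $Q$ has shift $b$ and frequency $\beta$, direct computation gives
\begin{equation}\label{eq:rules}
PQ=(-1)^{\alpha\cdot b+\beta\cdot a}\,QP,\qquad
P^{\mathsf T}=P^{-1}=(-1)^{\alpha\cdot a}P,\qquad
|\widehat{Pg}(\xi)|=|\widehat g(\xi+\alpha)| .
\end{equation}
For $g\ne0$ and $\lambda>0$, define
\[ t_g(P)=\frac{\ip{g,Pg}}{\norm{g}_2^2}=\pm\frac{\widehat{\Delta_ag}(\alpha)}{\norm{g}_2^2}\in[-1,1],
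\qquad \Spec_\lambda(g)=\{P\in\cP: t_g(P)\ge\lambda\}. \]
The definition uses $t_g(P)$ and not its absolute value, so a spectrum contains at most one of $P$ and $-P$.

\begin{lemma}\label{lem:basic}
Let $g\neq0$.
\begin{enumerate}
\item[(a)] If $t_g(P)\ne0$, then $P^{\mathsf T}=P$, $P^2=I$ and $\alpha\cdot a=0$.
\item[(b)] Any two operators in $\Spec_{3/4}(g)$ commute.
\item[(c)] Summing over the $P$ with $t_g(P)>0$, we have $\sum t_g(P)^2=N$ and $\sum t_g(P)^4=N\norm{g}_{U^3}^8/\norm{g}_2^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P^{\mathsf T}=-P$ then $\ip{g,Pg}=0$, so (a) follows from \eqref{eq:rules}. If $P,Q\in\Spec_{3/4}(g)$ do not commute, they anticommute. The symmetric operator $P+Q$ then has square $2I$, whence $t_g(P)+t_g(Q)\le\sqrt2<3/2$, a contradiction. For (c), Parseval's identity gives $\sum_{a,\alpha}\widehat{\Delta_ag}(\alpha)^2=\sum_a\norm{\Delta_ag}_2^2=N\norm{g}_2^4$, and the second formula is the definition of the $U^3$ norm.
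\end{proof}

\section{From a single phase to a decomposition}\label{sec:decomp}

We first deduce Theorem \ref{thm:decomp} from Theorem \ref{thm:find}. The procedure and the potential function are those of \cite[Section 3]{TW}, which builds on \cite{TTV}. Writing the potential as an integral removes the case analysis.

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Let $T(s)=\max\{-B,\min\{B,s\}\}$, and start with $u=g$. Call \FindQuadratic\ on $T(u)/B$ with parameters $\eps/B$ and $\delta\eta^2/2$. If it returns $q$, replace $u$ by $u-\eta(-1)^q$ and repeat. If it returns $\bot$, stop and take $f=T(u)$ and $e=u-T(u)$. We allow at most $2/\eta^2$ calls, so with probability at least $1-\delta$ all of them meet their guarantees. Assume that they do.

Put $H(s)=\int_0^sT(v)\,dv=T(s)^2/2+B|s-T(s)|$. As $T$ is $1$-Lipschitz, $H(s+v)\le H(s)+vT(s)+v^2/2$. Each polynomial returned has $\ip{T(u),(-1)^q}\ge B\eta\ge\eta$, so
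\[ \E H\big(u-\eta(-1)^q\big)\le\E H(u)-\eta\ip{T(u),(-1)^q}+\eta^2/2\le\E H(u)-\eta^2/2 . \]
Since $H\ge0$ and $\E H(g)\le1/2$, the procedure receives $\bot$ after $r\le1/\eta^2$ updates. At that point $\norm{f}_{U^3}<\eps$ and $B\norm{e}_1\le\E H(u)\le1/2$. Each query to $T(u)/B$ costs $O(n^2/\eta^2)$ operations, which gives the running time.
\end{proof}

\section{Finding a correlated quadratic phase}\label{sec:find}

This section proves Theorem \ref{thm:find}. We describe a trial that succeeds with probability bounded below in terms of $\eps$ alone, and at the end we repeat it and test the results.

\subsection{Amplifying the spectrum}

The following lemma takes the place of all the additive combinatorics in earlier proofs.

\begin{lemma}\label{lem:amp}
Let $g\ne0$, $\lambda\in(0,1]$ and $0<\sigma\le\lambda^2/3$, and suppose that $|\Spec_\lambda(g)|\ge\sigma N$. Then at least one of the following holds.
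\begin{enumerate}
\item[(i)] $|\Spec_{4/5}(g)|\ge\sigma^4N$.
\item[(ii)] For at least $\sigma^4N$ operators $Q\in\Spec_\sigma(g)$, the function $g'=(g+Qg)/2$ satisfies
\[ \norm{g'}_2^2\ge\norm{g}_2^2/2\qquad\text{and}\qquad|\Spec_{10\lambda/9}(g')|\ge\sigma^4N. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize so that $\norm{g}_2=1$, and write $t=t_g$ and $S=\Spec_\lambda(g)$. For $Q\in\cP$ let $r(Q)$ be the number of $P\in S$ with $PQ\in S$. The members of $S$ are symmetric involutions, so $r(Q)$ is also the number of ways to write $Q=PP'$ with $P,P'\in S$. By Cauchy--Schwarz,
\[ \sum_Qr(Q)\,t(Q)=\Big\lVert\sum_{P\in S}Pg\Big\rVert_2^2\ge\Big\langle g,\sum_{P\in S}Pg\Big\rangle^2\ge\lambda^2|S|^2\ge3\sigma|S|^2 . \]
Call $Q$ \emph{popular} if $t(Q)\ge\sigma$ and $r(Q)\ge\sigma^4N$. The terms with $t(Q)<\sigma$ contribute at most $\sigma|S|^2$ to the left-hand side. By Lemma \ref{lem:basic}(c), the other unpopular terms contribute at most
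\[ \sigma^4N\sum_{t(Q)\ge\sigma}\frac{t(Q)^2}{\sigma}\le\sigma^3N^2\le\sigma|S|^2 . \]
Every term is at most $|S|$, so the number of popular operators is at least $\sigma|S|\ge\sigma^2N\ge2\sigma^4N$. If (i) fails, at least $\sigma^4N$ of them have $t(Q)<4/5$.

Fix such a $Q$. The operator $\Pi=(I+Q)/2$ is an orthogonal projection, so $g'=\Pi g$ has $\norm{g'}_2^2=(1+t(Q))/2\ge1/2$. Let $P$ be any of the $r(Q)\ge\sigma^4N$ operators with $P,PQ\in S$. Since $P$, $Q$ and $PQ$ are all symmetric, $PQ=(PQ)^{\mathsf T}=QP$. Hence $\Pi P\Pi=P\Pi$, and
\[ t_{g'}(P)=\frac{\ip{g,P\Pi g}}{\ip{g,\Pi g}}=\frac{t(P)+t(PQ)}{1+t(Q)}\ge\frac{2\lambda}{9/5}=\frac{10\lambda}9 . \qedhere\]
\end{proof}

\subsection{Obtaining a function with many strong symmetries}

\paragraph{Choice of parameters.}
Set
\[ \lambda_j=(10/9)^j\,\eps^4/2,\qquad\sigma_j=(\eps^8/12)^{4^j},\qquad k=\min\{j:\lambda_j>1\},\qquad\theta=\sigma_k . \]
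Then $\sigma_j\le\lambda_j^2/3$ for all $j$, and $\theta\le\min\{2^{-k}\eps^2,\,1/(32k)\}$. Since $k=O(\log(2/\eps))$, both $4^k$ and $\log(1/\theta)$ are at most $(2/\eps)^{O(1)}$. We take $C$ large enough that $\eta\le\theta^{6k+11}$.

\medskip
Call $g$ \emph{rich} if
\[ \norm{g}_2^2\ge2^{-k}\eps^2\qquad\text{and}\qquad|\Spec_{4/5}(g)|\ge\theta N. \]
In particular, a rich function has $\norm g_2^2\ge\theta$. We look for one by applying Lemma \ref{lem:amp} with random operators $Q$, without checking whether they are good.

\procedure{
$\Sample(g)$
\begin{itemize}
\item[-] Pick $a\in\F_2^n$ uniformly, and let $\alpha=\Guess(\Delta_ag,\theta^2)$.
\item[-] Return the operator with shift $a$, frequency $\alpha$ and a random sign.
\end{itemize}
$\Amplify(f)$
\begin{itemize}
\item[-] Set $g_0=f$. For $j=0,\dots,k-1$, let $Q_j=\Sample(g_j)$ and $g_{j+1}=(g_j+Q_jg_j)/2$.
\item[-] Return $g=g_j$ for a uniformly random $j\in\{0,\dots,k-1\}$.
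\end{itemize}}

Each $g_j$ is an average of $2^j$ functions of the form $Pf$ with $P\in\cP$. It therefore takes values in $[-1,1]$ and can be evaluated with $2^j$ queries to $f$.

If $\norm{g}_2^2\ge\theta$ and $P\in\Spec_\theta(g)$, then $|\widehat{\Delta_ag}(\alpha)|\ge\theta^2$. By \eqref{eq:guess}, $\Sample(g)$ returns $P$ with probability at least $\theta^4/(16N)\ge\theta^5/N$. Thus, whenever $\norm{g}_2^2\ge\theta$,
\begin{equation}\label{eq:hit}
S\subseteq\Spec_\theta(g),\quad|S|\ge\theta N\quad\Longrightarrow\quad\Pr[\Sample(g)\in S]\ge\theta^6 .
\end{equation}

\begin{lemma}\label{lem:rich}
If $\norm{f}_{U^3}\ge\eps$, then $\Amplify(f)$ is rich with probability at least $\theta^{6k}/k$.
\end{lemma}

\begin{proof}
Say that $g_j$ is \emph{on track} if $\norm{g_j}_2^2\ge2^{-j}\eps^2$ and $|\Spec_{\lambda_j}(g_j)|\ge\sigma_jN$. We apply Lemma \ref{lem:basic}(c) to $f$. Since $t_f^4\le t_f^2$, it gives $\norm{f}_2\ge\norm f_{U^3}\ge\eps$. Since $\norm f_2\le1$, it also gives
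\[ \eps^8N\le\sum_{t_f(P)>0}t_f(P)^4\le\lambda_0^2N+|\Spec_{\lambda_0}(f)| . \]
As $\lambda_0^2=\eps^8/4$, it follows that $g_0$ is on track.

Suppose that $j<k$ and $g_j$ is on track but not rich. Because $\sigma_j^4=\sigma_{j+1}\ge\theta$, alternative (ii) of Lemma \ref{lem:amp} holds with $\lambda=\lambda_j$ and $\sigma=\sigma_j$. By \eqref{eq:hit}, $g_{j+1}$ is then on track with probability at least $\theta^6$, conditionally on the past. By induction, with probability at least $\theta^{6k}$, either one of $g_0,\dots,g_{k-1}$ is rich or $g_k$ is on track. The latter is impossible, since $\lambda_k>1$. The random choice of $j$ costs a further factor $1/k$.
\end{proof}

\subsection{Finding the quadratic part}

We now collect strong symmetries of $g$ and fit a polynomial to them. Let $m=\lceil16n/\theta^6\rceil$.

\procedure{
$\Integrate(g)$
\begin{itemize}
\item[-] Repeat $m$ times: draw $P=\Sample(g)$, and estimate $\ip{g,Pg}-\frac{31}{40}\norm{g}_2^2$ to within $\theta/40$, with failure probability at most $1/(4m)$. Keep $P$ if the estimate is nonnegative and the shift of $P$ is outside the span $V$ of the shifts kept so far.
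\item[-] Let $P_1,\dots,P_d$ be the operators kept, with shifts $a_i$ and frequencies $\alpha_i$. Extend $a_1,\dots,a_d$ to a basis $a_1,\dots,a_n$, and return the polynomial
\[ q\Big(\sum_{i=1}^ny_ia_i\Big)=\sum_{i=1}^d\ \sum_{j=i+1}^n(\alpha_i\cdot a_j)\,y_iy_j . \]
\end{itemize}}

Let $D$ denote multiplication by $(-1)^q$. Since $q(x+a)+q(x)$ is an affine function of $x$, the map $P\mapsto DPD$ is an automorphism of the group $\cP$. Moreover $t_{Dg}(DPD)=t_g(P)$. The next lemma says that this change of variables gives many strong symmetries a common frequency.

\begin{lemma}\label{lem:integrate}
Let $g$ be rich. With probability at least $1/2$, the polynomial $q=\Integrate(g)$ has the following property. For $h=Dg$, there are $\beta\in\F_2^n$, a sign $s$ and a set $A\subseteq\F_2^n$ with $|A|\ge\theta^8N$ such that
\begin{equation}\label{eq:common}
s\,\widehat{\Delta_ah}(\beta)\ge\tfrac45\norm{h}_2^2\qquad\text{for all }a\in A .
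\end{equation}
\end{lemma}

\begin{proof}
Since $\norm g_2^2\ge\theta$, an accurate estimate is nonnegative if $t_g(P)\ge4/5$ and negative if $t_g(P)<3/4$. So with probability at least $3/4$, all the $P_i$ lie in $\Spec_{3/4}(g)$.

Consider a round that begins with $|V|<\theta^6N/2$. The sampled operator lies in $\Spec_{4/5}(g)$ with probability at least $\theta^6$, by \eqref{eq:hit}. Its shift is uniform, so it lies in $V$ with probability less than $\theta^6/2$. The operator is therefore kept with probability at least $\theta^6/4$. At most $n$ operators are ever kept, so the expected number of such rounds is at most $4n/\theta^6\le m/4$. By Markov's inequality, the final $V$ has $|V|\ge\theta^6N/2$ with probability at least $3/4$.

Assume that both events occur. By Lemma \ref{lem:basic} and \eqref{eq:rules}, we have $\alpha_i\cdot a_i=0$ and $\alpha_i\cdot a_j=\alpha_j\cdot a_i$ for $i,j\le d$. Hence, for $i\le d$ and $x=\sum_jy_ja_j$,
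\[ q(x+a_i)+q(x)=\sum_{j>i}(\alpha_i\cdot a_j)y_j+\sum_{j<i}(\alpha_j\cdot a_i)y_j=\alpha_i\cdot x . \]
This says that $DP_iD$ has shift $a_i$ and frequency $0$. It belongs to $\Spec_{3/4}(h)$, so it commutes with every member of $\Spec_{4/5}(h)$. By \eqref{eq:rules}, all members of $\Spec_{4/5}(h)$ therefore have their frequencies in $V^\perp$. There are at least $\theta N$ members, and $|V^\perp|\le2/\theta^6$. So at least $\theta^7N/4\ge\theta^8N$ of them share a frequency $\beta$ and a sign $s$, and we let $A$ be the set of their shifts.
\end{proof}

\subsection{Finding the linear part}\label{sec:linear}

\begin{lemma}\label{lem:linear}
Suppose that $g=\Amplify(f)$ is rich and that $q$ has the property in Lemma \ref{lem:integrate}. Then $F=(-1)^qf$ has a Fourier coefficient of absolute value at least $\theta^5$.
\end{lemma}

\begin{proof}
Expanding $h$ in characters gives
\begin{equation}\label{eq:expand}
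\widehat{\Delta_ah}(\beta)=\sum_\xi\widehat h(\xi)\,\widehat h(\xi+\beta)\,\chi_\xi(a).
\end{equation}
By \eqref{eq:common} and Parseval's identity in the variable $a$,
\[ \tfrac{16}{25}\,\theta^8\norm{h}_2^4\le\E_a\widehat{\Delta_ah}(\beta)^2=\sum_\xi\widehat h(\xi)^2\,\widehat h(\xi+\beta)^2\le\norm{h}_2^2\max_\xi\widehat h(\xi)^2 . \]
As $\norm{h}_2^2=\norm g_2^2\ge\theta$, we get $\max|\widehat h|\ge\theta^5$. Now $g$ is an average of functions $Pf$, so $h$ is an average of functions $(DPD)F$. By \eqref{eq:rules}, each of these has the same Fourier coefficients as $F$, up to order and signs. Hence $\max|\widehat F|\ge\max|\widehat h|$.
\end{proof}

\subsection{Assembling the algorithm}

\begin{proof}[Proof of Theorem \ref{thm:find}]
A \emph{trial} computes
\[ g=\Amplify(f),\qquad q=\Integrate(g),\qquad\xi=\Guess\big((-1)^qf,\theta^5\big), \]
and proposes the polynomial $q(x)+\xi\cdot x+c$ for a random bit $c$. If $\norm{f}_{U^3}\ge\eps$, then by Lemmas \ref{lem:rich}, \ref{lem:integrate} and \ref{lem:linear} and by \eqref{eq:guess}, the proposed phase has correlation at least $\theta^5\ge2\eta$ with $f$ with probability at least
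\[ \frac{\theta^{6k}}k\cdot\frac12\cdot\frac{\theta^{10}}8\cdot\frac12\ \ge\ \theta^{6k+11}\ \ge\ \eta . \]

\FindQuadratic\ runs $M=\lceil\eta^{-1}\ln(2/\delta)\rceil$ independent trials. It estimates the correlation of each proposal to within $\eta/2$, with failure probability at most $\delta/(2M)$. It outputs a proposal whose estimate is at least $3\eta/2$, or $\bot$ if there is none. With probability at least $1-\delta/2$ all these estimates are accurate, and then any polynomial output has correlation at least $\eta$. If $\norm f_{U^3}\ge\eps$, then with probability at least $1-\delta/2$ some proposal has correlation at least $2\eta$, and an accurate estimate accepts it. This proves both guarantees.

In counting the cost we suppress factors $\poly(1/\eta,\log(1/\delta))$, which include $2^k$, $1/\theta$ and $M$. A trial makes $O(n)$ calls to \Sample, each using $O(n\log n)$ queries and time $O(n^2\log n)$, and $O(n)$ estimates, each using $O(\log n)$ queries. The linear algebra, including writing $q$ in the standard basis, takes time $O(n^3)$. The last call to \Guess\ and the final estimate evaluate a quadratic polynomial $O(n\log n)$ times, at cost $O(n^2)$ each. The totals are $O(n^2\log n)$ queries and time $O(n^3\log n)$.
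\end{proof}

\section{A refinement: quadratic averages}\label{sec:refine}

Let $W\le\F_2^n$ be a subspace. A \emph{quadratic average} is a function that equals $(-1)^{q+\ell}$ on each coset of $W$, where the quadratic polynomial $q$ is fixed and the affine function $\ell$ may depend on the coset. Its \emph{complexity} is the codimension of $W$. In \cite[Section 5]{TW} it is shown that one can find a quadratic average whose correlation with $f$ is polynomial in $\eps$. We recover this result, apart from the power of $\log(1/\delta)$ in the running time. The reason is that \Amplify\ loses only a polynomial factor in $\norm g_2$.

\begin{theorem}\label{thm:average}
There is an absolute constant $K$ and a randomized algorithm which, given oracle access to $f:\F_2^n\to[-1,1]$, runs in time $n^3\log n\cdot\exp((2/\eps)^K)\cdot\poly(\log(1/\delta))$ and outputs $\bot$ or a quadratic average $R$ of complexity at most $(2/\eps)^K$. With probability at least $1-\delta$, the output is not $\bot$ if $\norm f_{U^3}\ge\eps$, and any $R$ that is output satisfies $\ip{f,R}\ge(\eps/2)^K$.
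\end{theorem}

\begin{proof}
Begin a trial as before, and suppose that $g$, $q$, $h$, $A$ and $F$ are as in Section \ref{sec:linear}. Let $U$ be the span of those $\xi$ with $|\E_{a\in A}\chi_\xi(a)|\ge1/2$. We claim that $\dim U\le L:=\lfloor64\ln(1/\theta)\rfloor$. This is a case of Chang's lemma \cite{Cha}, with the following standard proof. Choose a basis $\zeta_1,\dots,\zeta_u$ of $U$ among these $\xi$, and choose signs so that $Z=\sum_i\pm\chi_{\zeta_i}$ has mean at least $u/2$ on $A$. The characters $\chi_{\zeta_i}$ are independent random signs on $\F_2^n$, so Jensen's inequality gives
\[ e^{u/4}\le\E_{a\in A}e^{Z(a)/2}\le\theta^{-8}\cosh(1/2)^u\le\theta^{-8}e^{u/8}, \]
which is the claim.

Average \eqref{eq:expand} over $a\in A$, and apply Cauchy--Schwarz separately to the terms outside and inside $U$. By \eqref{eq:common},
\[ \tfrac45\norm h_2^2\le\tfrac12\norm h_2^2+\norm h_2\Big(\sum_{\xi\in U}\widehat h(\xi)^2\Big)^{1/2}. \]
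So $\sum_{\xi\in U}\widehat h(\xi)^2\ge\kappa$, where $\kappa:=0.09\cdot2^{-k}\eps^2\ge(\eps/2)^{O(1)}$. Since $h$ is an average of functions $PF$ with $P\in\cP$, the triangle inequality and \eqref{eq:rules} give a coset of $U$ on which $\sum\widehat F(\xi)^2\ge\kappa$.

Put $\gamma=(\kappa/2^{L+1})^{1/2}$. The points of this coset with $|\widehat F(\xi)|\ge\gamma$ contribute at least $\kappa/2$ to the sum, and they lie in the affine span of some $\xi_0,\dots,\xi_L$ among them, with repetitions allowed. By \eqref{eq:guess}, $L+1$ calls to $\Guess(F,\gamma)$ return this tuple with probability at least $(\gamma^2/8)^{L+1}$. Suppose that they do. Let $W=\{\xi_1+\xi_0,\dots,\xi_L+\xi_0\}^\perp$ and $G(x)=\E_{w\in W}(F\chi_{\xi_0})(x+w)$. Then $|G|\le1$, so
\[ \norm G_1\ge\norm G_2^2=\sum_{\xi\in\xi_0+W^\perp}\widehat F(\xi)^2\ge\kappa/2 . \]
Estimate $G$ to within $\kappa/8$ on each of the at most $2^L$ cosets of $W$, with total failure probability at most $1/2$. Let $s(x)=\pm1$ be the sign of the estimate on $x+W$. When the estimates are accurate, $sG\ge|G|-\kappa/4$, and the quadratic average $R=s\,\chi_{\xi_0}(-1)^q$ satisfies $\ip{f,R}=\E sG\ge\kappa/4$.

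If $\norm f_{U^3}\ge\eps$, the whole trial thus succeeds with probability at least $\exp(-(2/\eps)^{O(1)})$. We repeat it and test the proposals as in the proof of Theorem \ref{thm:find}, this time with accuracy $\kappa/16$ and threshold $3\kappa/16$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:find} contains Samorodnitsky's inverse theorem, with a bound of the same shape, and Theorem \ref{thm:GL} is needed only to make its proof efficient. We have not tried to optimize $C$, and we have treated only the field $\F_2$.

The argument does not reach the polynomial correlation with a single phase that \cite{BC,CBADG,ADGG} obtain by way of \cite{GGMT}. The loss comes from Lemma \ref{lem:amp}, where the density $\sigma$ is raised to a fixed power at each of logarithmically many steps. It would be interesting to know whether the operators $Q$ can be chosen so that the density falls only by a factor $\poly(\eps)$ at each step. That would give quasipolynomial correlation by the same route.

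\end{document}
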